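\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\area}{\mathcal{H}^3}

\begin{document}
\title[A short proof of psc desingularization]{A short proof of the desingularization theorem for positive scalar curvature $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kazaras proved that a uniformly Euclidean $4$-manifold with positive scalar curvature (psc) away from points and circles is the degree-$1$ image of a smooth psc manifold, by a map that is conformal away from the singularities. We give a short proof of this theorem and of the accompanying vanishing of $3$-dimensional psc bordism. A circle quotient and an induction replace scalar-flat K\"ahler ALE surfaces. A logarithmic conformal factor reduces the non-compact minimization problem to one $\mu$-bubble in a compact shell.
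\end{abstract}
\maketitle

\section{Introduction and Main Results}

Many closed manifolds, the torus among them, carry no metric of positive scalar curvature (psc) \cite{SY,GL83}. A conjecture of Schoen predicts that such obstructions survive bounded metric singularities of codimension at least three. Li--Mantoulidis settled dimension $3$ \cite{LM}, and there are counterexamples from dimension $8$ on \cite{CFZ}. In dimension $4$, Kazaras \cite{K} showed that the singularities can be traded for extra topology. The purpose of this note is to simplify his proof.

We keep the terminology of \cite{K}. A metric is \emph{uniformly Euclidean}, written $g\in L^\infty_E(M)$, if it lies between two positive multiples of a smooth metric. A \emph{tolerable singular set} is a finite disjoint union of points and smoothly embedded circles. By a tubular neighborhood we mean the interior of an embedded closed normal disc bundle, which may be as thin as we like.

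\begin{theoremA}[Kazaras]
Let $S$ be a tolerable singular set in a closed oriented $4$-manifold $M$, and let $g\in L^\infty_E(M)\cap C^\infty(M\setminus S)$ satisfy $R_g>0$ on $M\setminus S$. For every tubular neighborhood $U$ of $S$, there are a smooth closed oriented psc manifold $(\overline M,\overline g)$ and a degree-$1$ map $F:\overline M\to M$ which takes $\overline M\setminus F^{-1}(U)$ onto $M\setminus U$ by a conformal diffeomorphism.
\end{theoremA}

From this Kazaras deduces a non-existence theorem on enlargeable manifolds and a positive mass theorem. Non-existence results in higher dimensions have since been obtained by other methods \cite{WWX,BZ}, but we know of no other proof of Theorem A itself.

The manifold $\overline M$ is made by cutting out $S$ and attaching caps, which the second theorem of \cite{K} supplies. Call a metric \emph{collared} if it is a product near the boundary.

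\begin{theoremB}[Kazaras]
For every finite $1$-complex $S$ we have $\Omega_3^{SO,+}(S)=0$. That is, given a closed oriented psc $3$-manifold $(Y,h)$ and a map $Y\to S$, there is a compact oriented collared psc $4$-manifold with boundary $(Y,h)$ over which the map extends.
\end{theoremB}

\subsection{Structure of the paper and further discussion}
Section \ref{s:back} states the tools we use. Theorem B is proved in Section \ref{s:B} and Theorem A in Section \ref{s:A}.

The plan of blowing up, cutting and capping comes from \cite{LM,K}. Like Kazaras, we rely on the classification of psc $3$-manifolds, Marques's connectedness theorem, psc surgery, and the classical bounds for Green's functions. No result of \cite{K} or \cite{LM} is used. We replace the two hardest steps of \cite{K}.

\emph{The caps.} In \cite{K}, spherical space forms are filled with the scalar-flat K\"ahler ALE surfaces of Lock--Viaclovsky \cite{LV}. We fill a space form $Y$ with $(Y\times D^2)/S^1$, which is psc by O'Neill's formula. Its singular points are cones on lens spaces of smaller order, so induction finishes the job. Quotient metrics of this kind go back to Cheeger \cite{Cheeger}. The induction imitates resolution by weighted blow-ups, as in \cite{NP}; see \cite{Wi} for related psc constructions.

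\emph{The cut.} In \cite{K}, the cut is a minimal hypersurface. Its existence needs the theory of outward minimizing hulls and an isoperimetric inequality on $\mathbb H^2\times S^2$. A limit argument with the monotonicity formula then frees it from an obstacle. We instead blow up so that the scalar curvature stays \emph{uniformly} positive, after which one of Gromov's $\mu$-bubbles \cite{Gr} gives the cut. Our conformal factor has the profile $r^{-1}|\log r|^{-1/2}$, known for smooth background metrics from Aviles \cite{Av} and Pacard \cite{Pa}. A related blow-up of $L^\infty$ metrics, for a weighted scalar curvature, appears in \cite{WWX}.

Two auxiliary facts are known, and we include short proofs of both. Lemma \ref{l:collar} is due to Akutagawa--Botvinnik \cite{AB}. We use the usual scheme of straightening and then prolonging the collar; compare \cite{Ko,FK}. The Yamabe positivity of the region enclosed by a $\mu$-bubble, in Claim \ref{c:cut}, is due to Z.~Wang and J.~Zhu; see the account and extension by Chen \cite[Theorem 1.1 and Section 2]{Chen}. That argument constructs a calibrating $L^\infty$ vector field by duality. We use the coarea formula in its place.

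\section{Background}\label{s:back}

\subsection{The conformal Laplacian on manifolds with boundary}
Let $(W,g)$ be a compact Riemannian $4$-manifold with outward unit normal $\nu$ and boundary mean curvature $H=\operatorname{div}_{\p W}\nu$. Put $L=-6\Delta+R$. For a smooth function $u>0$,
\begin{equation}\label{e:conf}
R_{u^2g}=u^{-3}Lu,\qquad H_{u^2g}=u^{-2}(3\p_\nu u+Hu).
\end{equation}
Hence the quadratic form
\[
E_g(\phi)=\int_W\big(6|\nabla\phi|^2+R\phi^2\big)+2\int_{\p W}H\phi^2
\]
satisfies $E_{u^2g}(\phi)=E_g(u\phi)$. We call $(W,g)$ \emph{Yamabe positive} if $E_g(\phi)\ge c\|\phi\|_{H^1}^2$ for some $c>0$ and all smooth $\phi$. This property is conformally invariant, and it holds if $R>0$ and $H\ge0$.

\begin{lemma}\label{l:collar}
Suppose that $(W,g)$ is Yamabe positive and that $g|_{\p W}$ is conformal to a psc metric. Then $W$ has a collared psc metric which is conformal to $g$ outside any prescribed neighborhood of $\p W$.
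\end{lemma}

\begin{proof}
After a conformal change, $g|_{\p W}$ is psc. Write $g=dt^2+h_t$ on a thin collar $W_\delta=\{0\le t\le\delta\}$. Let $A_t$ and $H_t$ be the second fundamental form and mean curvature of the level sets with respect to $-\p_t$. For any metric of this form, $R=R_{h_t}+2\p_tH_t-H_t^2-|A_t|^2$. Integrating by parts in $t$, the combined contribution of $W_\delta$ and $\p W$ to $E(\phi)$ is
\[
\int_{W_\delta}\Big(6|\nabla\phi|^2-4H_t\phi\,\p_t\phi+(R_{h_t}+H_t^2-|A_t|^2)\phi^2\Big)+2\int_{\{t=\delta\}}H_\delta\phi^2 .
\]
No second $t$-derivatives of the metric remain. Let $g'=dt^2+h_{\tau(t)}$, where $\tau=0$ near $0$, $\tau=t$ near $\delta$, and $0\le\tau'\le2$. Then $|g'-g|\le C\delta$, the coefficients above stay bounded independently of $\delta$, and the last term does not change. By H\"older's inequality and the embedding $H^1\subset L^4$,
\[
|E_{g'}(\phi)-E_g(\phi)|\le C\delta\|\phi\|_{H^1}^2+C\|\phi\|_{L^2(W_\delta)}\|\phi\|_{H^1}\le C\delta^{1/4}\|\phi\|^2_{H^1}.
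\]
So the collared metric $g'$ is Yamabe positive for small $\delta$.

Attach the psc cylinder $\p W\times[0,\infty)$ to $(W,g')$. On the resulting manifold $L$ is coercive on $H^1$. Choose a smooth compactly supported $f\ge0$ with $R+f>0$, and solve $Lv=f$ in $H^1$. Testing against $\min(v,0)$ gives $v\ge0$. Interior estimates show that $v$ is smooth and tends to $0$ in $C^2$ along the cylinder. Since $L(1+v)=R+f$ is uniformly positive, $u=1+\chi v$ satisfies $Lu>0$ when the cutoff $\chi$ drops from $1$ to $0$ on a sufficiently distant unit interval. Truncate the cylinder beyond that interval, and identify the result with $W$ by stretching the collar. Then $u^2g'$ is the required metric.
\end{proof}

\subsection{Psc $3$-manifolds}
We use four standard results.

\begin{theorem}\label{t:three}
Let $Y$ be a closed connected oriented $3$-manifold admitting a psc metric.
\begin{enumerate}
\item[(a)] \cite{GL83,Pe} $Y$ is a connected sum of spherical space forms and copies of $S^2\times S^1$. Thus it arises from a disjoint union of spherical space forms by oriented $0$-surgeries.
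\item[(b)] \cite{Ga,Carr} The trace of finitely many $0$-surgeries on a closed psc $3$-manifold has a collared psc metric.
\item[(c)] \cite[Main Theorem]{Ma} The space of psc metrics on $Y$ modulo diffeomorphisms is path connected.
\item[(d)] \cite[Theorem 4.10]{Sc} A finite subgroup of $SO(4)$ acting freely on $S^3$ is conjugate in $O(4)$ to a subgroup of $U(2)$.
\end{enumerate}
\end{theorem}

By (c), any psc metric on $Y$ is joined through psc metrics to a pullback of any other. Such a path, traversed slowly, gives a collared psc metric on a cylinder \cite[Lemma 3]{GL80}. Attaching this cylinder yields the following.
\begin{itemize}
\item[$(*)$] A boundary component of an orientable collared psc $4$-manifold can be made isometric to any given psc metric on that component. In particular, two such manifolds can be glued along diffeomorphic boundary components.
\end{itemize}

\subsection{Green's functions and $\mu$-bubbles}
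We write $f_1\asymp f_2$ if $f_1/f_2$ lies between two positive constants.

\begin{theorem}[{\cite[Theorems 6.1 and 7.1]{LSW}}]\label{t:green}
Let $(a^{ij})$ be symmetric, bounded, measurable and uniformly elliptic on a ball $B\subset\R^4$. The Dirichlet Green's function of $P=-\p_i(a^{ij}\p_j)$ satisfies $G(x,y)\asymp|x-y|^{-2}$ on compact subsets of $B$. For $f\in L^1(B)$, the function $w(x)=\int G(x,y)f(y)\,dy$ is a weak solution of $Pw=f$.
\end{theorem}

By interior regularity, $w$ is smooth on any open set where $a^{ij}$ and $f$ are smooth.

\begin{theorem}[{\cite[Proposition 2.1]{Zhu}, \cite[Section 3]{CL}}]\label{t:bubble}
Let $s$ be a smooth function with compact sublevel sets on an oriented Riemannian $4$-manifold. Assume that every value in $[-\frac\pi2,\frac\pi2]$ is attained and regular. Put $\Omega_0=\{s\le0\}$, and put $\kappa=\tan s$ on $\{|s|<\frac\pi2\}$. Among sets of finite perimeter with $\Omega\triangle\Omega_0\Subset\{|s|<\frac\pi2\}$, the functional
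\[
\operatorname{Per}(\Omega)+\int_{\Omega\triangle\Omega_0}|\kappa|
\]
is minimized by a compact smooth domain $\Omega$. Its boundary $\Sigma$ has $H=-\kappa$, and for all $\phi\in C^\infty(\Sigma)$,
\begin{equation}\label{e:stable}
\int_\Sigma\big(2|\nabla\phi|^2+R_\Sigma\phi^2\big)\ge\int_\Sigma\big(R+\kappa^2-2|\nabla\kappa|\big)\phi^2 .
\end{equation}
\end{theorem}

This is the usual $\mu$-bubble with prescribed mean curvature $-\tan s$. Inequality \eqref{e:stable} is the second variation formula combined with the Gauss equation.

\section{Proof of Theorem B}\label{s:B}

The following observation drives the induction.

\begin{lemma}\label{l:circle}
A spherical space form $Y=S^3/\Gamma$ with $\Gamma\ne1$ has an effective isometric circle action whose stabilizers all have order less than $|\Gamma|$.
\end{lemma}

\begin{proof}
If $\Gamma$ is cyclic of order $p$, then in suitable coordinates it lies in the circle $T=\{\operatorname{diag}(z,z^q):|z|=1\}$ for some $0<q<p$. The stabilizers of $T$ on $S^3$ have order $1$ or $q$, and the stabilizers of $T/\Gamma$ on $Y$ are their images.

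Otherwise, take $\Gamma\subset U(2)$ by Theorem \ref{t:three}(d), and let the unit scalars act on $Y$. If $z$ fixes $[x]$, then $zx=\gamma x$ for a unique $\gamma\in\Gamma$, and $z\mapsto\gamma$ embeds the stabilizer of $[x]$ in $\Gamma$. A finite subgroup of the circle is cyclic, so the image is a proper subgroup. Dividing the circle by the kernel of the action makes the action effective.
\end{proof}

\begin{prop}\label{p:forms}
Every spherical space form $Y=S^3/\Gamma$ is diffeomorphic to the boundary of a compact orientable collared psc $4$-manifold.
\end{prop}

\begin{proof}
We use induction on $|\Gamma|$. For $\Gamma=1$, apply Lemma \ref{l:collar} to a hemisphere. For $\Gamma\neq1$, give $Y$ the metric of curvature $1$ and the action of Lemma \ref{l:circle}. Give the disc $D^2$ a rotationally symmetric collared metric of non-negative curvature. Form the quotient by the diagonal action,
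\[
X=(Y\times D^2)/S^1 .
\]
It is orientable and collared, with boundary $(Y\times S^1)/S^1\cong Y$.

The action is free off $Y\times\{0\}$. A stabilizer $\Z_m$ acts faithfully by rotations both on $D^2$ and on the normal plane to its orbit in $Y$. Hence $X$ is a Riemannian orbifold with finitely many singular points, and their links are lens spaces $S^3/\Z_m$ with $m<|\Gamma|$.

The product $Y\times D^2$ has non-negative sectional curvature. Each horizontal space contains a plane of curvature $1$, namely the normal plane to the orbit in $Y$. By O'Neill's formula, passing to the quotient does not decrease the curvature of horizontal planes. Therefore $R_X\ge2$.

Let $r$ be the distance to the singular points, and let $X_\delta=\{r\ge\delta\}$. Since $\Delta r=3/r+O(r)$, we have
\[
-\Delta r^{-3/2}=\tfrac34r^{-7/2}+O(r^{-3/2})>0
\]
for small $r$. Choose a cutoff $\chi$ supported in this range and equal to $1$ near $r=0$. For a small fixed $\varepsilon>0$, the function $u=1+\varepsilon\chi r^{-3/2}$ satisfies $Lu>0$. On $\{r=\delta\}$ we have $\nu=-\p_r$ and $H=-3/\delta+O(\delta)$, so
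\[
3\p_\nu u+Hu=\tfrac32\varepsilon\delta^{-5/2}+O(\delta^{-1})>0
\]
for small $\delta$. By \eqref{e:conf}, $X_\delta$ is Yamabe positive.

The boundary of $X_\delta$ is psc, since it consists of the collared boundary of $X$ and of quotients of small geodesic spheres. Lemma \ref{l:collar} therefore gives $X_\delta$ a collared psc metric. Cap off each link using the induction hypothesis and $(*)$. Each cap is attached along a single connected boundary, so the result is orientable.
\end{proof}

\begin{proof}[Proof of Theorem B]
We may assume that $Y$ and $S$ are connected. By Theorem \ref{t:three}(a),(b), a trace $Z$ of $0$-surgeries is a collared psc cobordism from a union of space forms $Y_i$ to $Y$. Cap each $Y_i$ with a manifold $W_i$ from Proposition \ref{p:forms}. By $(*)$, this gives a collared psc manifold $W$ whose boundary we may identify isometrically with $(Y,h)$. Orient $W$ accordingly.

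Every map $\p W\to S$ extends over $W$. Indeed, $Z$ is built from $\p W\times[0,1]$ by attaching $3$-handles, and $\pi_2(S)=0$, so the map extends over $Z$. Since $\pi_1(Y_i)$ is finite and $\pi_1(S)$ is free, the restriction to $Y_i$ lifts to the universal cover of $S$, which is a tree. This restriction is therefore null-homotopic, and it extends over $W_i$.
\end{proof}

\section{Proof of Theorem A}\label{s:A}

We may assume that $M$ is connected and $S\neq\emptyset$. Let $\pi:U\to S$ be the bundle projection, and let $V\subset U$ be the tubular neighborhood of half the radius. Since $M$ is oriented, each component of $\overline U$ is $D^4$ or $S^1\times D^3$. We may thus regard $\overline U$ as a subset of an open ball $B\subset\R^4$. On $\overline U$, the metric $g$ is comparable to the Euclidean one.

To treat points and circles together, replace each isolated point of $S$ by a small circle through it in $V$. This gives a disjoint union of circles $S'$ with $S\subset S'\subset V$. Put $N=M\setminus S'$, and let $r$ be the Euclidean distance to $S'$. Fix a smooth function $\sigma$ on $N$ with
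\[
\sigma=|\log r|^{1/2}\quad\text{near }S'.
\]
The sublevel sets of $\sigma$ are compact, and all its large values are regular.

\begin{claim}\label{c:blow}
There is a metric $\hat g$ on $N$, conformal to $g$, for which $R_{\hat g}\ge1$ and $|\nabla\sigma|_{\hat g}$ is bounded.
\end{claim}

\begin{proof}
We solve the Euclidean problem explicitly and transfer the solution by Theorem \ref{t:green}. Write $\nabla_0$ and $\Delta_0$ for the Euclidean operators, and put $w_0=1/(r\sigma)$ near $S'$. Since $\Delta_0r=2/r+O(1)$, we have $|\nabla_0\sigma|=\frac12w_0$ and
\[
-\Delta_0w_0=r^{-3}\big(\tfrac12\sigma^{-3}-\tfrac34\sigma^{-5}\big)+O(r^{-2})=\big(\tfrac12+o(1)\big)w_0^3 .
\]
Choose a cutoff $\chi\in C_c^\infty(V)$, equal to $1$ near $S'$ and supported so close to $S'$ that $f=-\chi\Delta_0w_0\ge0$. The function $f$ is integrable because $\int_0^{1/2}r^{-1}|\log r|^{-3/2}\,dr<\infty$.

The tube $\{r=\delta\}$ has area $O(\delta^2)$, and $w_0+|\nabla_0w_0|=o(\delta^{-2})$ on it. By Green's formula, the distribution $-\Delta_0(\chi w_0)$ has no singular part on $S'$, so it differs from $f$ by a smooth compactly supported function. The Newtonian potential of $f$ is therefore $\chi w_0+O(1)$.

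Apply Theorem \ref{t:green} to $f$, with $a^{ij}=\sqrt{\det g}\,g^{ij}$ on $U$ and $a^{ij}=\delta^{ij}$ on $B\setminus U$. We obtain a function $w\ge0$, smooth on $U\setminus S'$, with $-\Delta_gw=f/\sqrt{\det g}\ge0$ there. Because $f\ge0$, the function $w$ is comparable on $U$ to the Newtonian potential of $f$. Thus
\begin{equation}\label{e:w}
w\asymp w_0,\qquad-\Delta_gw\asymp w_0^3,\qquad|\nabla\sigma|_g\asymp w_0\qquad\text{near }S'.
\end{equation}

Set $u=1+\varepsilon\chi w$. In an open neighborhood of $S'$ on which $\chi=1$, we have $L_gu\ge R_g-6\varepsilon\Delta_gw>0$. On the compact complement of that neighborhood, $L_gu\to R_g>0$ uniformly as $\varepsilon\to0$. Fix $\varepsilon>0$ so that $L_gu>0$ on all of $N$. By \eqref{e:w} near $S'$ and by compactness elsewhere, $R_{u^2g}=u^{-3}L_gu$ has a positive lower bound and $|\nabla\sigma|_{u^2g}=u^{-1}|\nabla\sigma|_g$ is bounded. Take $\hat g$ to be a small constant multiple of $u^2g$.
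\end{proof}

\begin{claim}\label{c:cut}
There is a compact smooth domain $\Omega\subset N$, containing $M\setminus V$ in its interior, such that $(\Omega,g)$ is Yamabe positive and $g|_{\p\Omega}$ is conformal to a psc metric.
\end{claim}

\begin{proof}
Both properties are conformally invariant, so we work with $\hat g$. Put $s=a\sigma-b$. Choose $a>0$ so small that $|\nabla s|\le\frac14$. Then choose $b$ so large that $\{s\ge-\frac\pi2\}$ lies in $V$ and contains no critical point of $s$. Let $\Omega$ and $\Sigma=\p\Omega$ be given by Theorem \ref{t:bubble}. The interior of $\Omega$ contains $M\setminus V$, and $\kappa=\tan s$ satisfies
\begin{equation}\label{e:key}
R+\kappa^2-2|\nabla\kappa|\ge(1-2|\nabla s|)\sec^2s\ge\tfrac12 .
\end{equation}
By \eqref{e:stable}, the conformal Laplacian $-8\Delta_\Sigma+R_\Sigma$ is positive. Its first eigenfunction on each component of $\Sigma$ gives a conformal psc metric.

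It remains to bound $E$ on $\Omega$, where the boundary term may be negative. Define a Lipschitz function $k\ge0$ on $\Omega$ by $k=\kappa$ where $s>0$ and $k=0$ elsewhere. Then $H\ge-k$ on $\Sigma$. By \eqref{e:key} and $R\ge1$, we also have $R+k^2-2|\nabla k|\ge\frac12$ almost everywhere.

Given $\phi\in C^\infty(\Omega)$, put $\psi=k\phi^2$. For $t>0$, the set $\{\psi>t\}$ lies in $\Omega\setminus\Omega_0$. Comparing the minimizer $\Omega$ with $\Omega\setminus\{\psi>t\}$ gives
\[
\area\big(\Sigma\cap\{\psi>t\}\big)+\int_{\{\psi>t\}}k\le\area\big(\{\psi=t\}\big).
\]
Integrate over $t>0$. By the coarea formula,
\[
\int_\Sigma k\phi^2+\int_\Omega k^2\phi^2\le\int_\Omega|\nabla\psi|\le\int_\Omega\big(|\nabla k|\phi^2+2k|\phi||\nabla\phi|\big).
\]
Since $4k|\phi||\nabla\phi|\le k^2\phi^2+4|\nabla\phi|^2$, we conclude that
\begin{align*}
E_{\hat g}(\phi)&\ge\int_\Omega\big(6|\nabla\phi|^2+R\phi^2\big)-2\int_\Sigma k\phi^2\\
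&\ge\int_\Omega\Big(2|\nabla\phi|^2+\big(R+k^2-2|\nabla k|\big)\phi^2\Big)\ge\tfrac12\|\phi\|_{H^1}^2.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem A]
By Claim \ref{c:cut} and Lemma \ref{l:collar}, $\Omega$ has a collared psc metric which is conformal to $g$ on $M\setminus V$. Apply Theorem B to $-\Sigma$, with the induced metric and the map $\pi|_\Sigma$. We obtain a collared psc manifold $W$ and an extension $\overline\pi:W\to S$. The two metrics join to a smooth psc metric $\overline g$ on the closed oriented manifold
\[
\overline M=\Omega\cup_\Sigma W.
\]

Shrinking the fibers of $U$ radially gives a map $c:M\to M$ which equals $\pi$ on $V$, sends $U$ into $U$, and is the identity outside $U$. Define $F=c$ on $\Omega$ and $F=\overline\pi$ on $W$. These definitions agree on $\Sigma\subset V$. We have $\overline M\setminus F^{-1}(U)=M\setminus U$. On this set $F$ is the identity and $\overline g$ is conformal to $g$. Finally, a point of $M\setminus\overline U$ has exactly one preimage, near which $F$ is an orientation-preserving diffeomorphism. Hence $F$ has degree $1$.
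\end{proof}

\end{document}
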